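\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}

\title{An Exchange Argument for the Incentive Ratio of Nash Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of a cake among $n$ agents who may misreport their preferences.
Bei, Tao, Wu, and Yang proved that the Maximum Nash Welfare (MNW) mechanism has an \emph{incentive ratio} of $2$, even when no part of the cake may be discarded.

We give a short proof of this theorem directly from the definition of the mechanism.
The proof exchanges a small slice of the cake between the truthful and the manipulated allocation, and applies one quadratic identity.
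It needs no prices, first-order conditions, monotonicity theorems, or comparison with an instance from which an agent has been removed.

The same exchange also handles arbitrary nonatomic valuations and approximate maximizers, and gives the exact ratio $2-1/n$ for $n$ agents.
\end{abstract}

\section{Introduction}

In \emph{cake cutting}, a divisible resource, modeled by an interval, is shared among $n$ agents who may value its parts differently \cite{Pro16}.
A standard solution is the Maximum Nash Welfare (MNW) rule, which maximizes the product of the agents' utilities.
Its allocations are envy-free and Pareto optimal \cite{Wel85,SHS19}.

The rule can be manipulated, however, and some manipulability is unavoidable: for piecewise constant valuations, no deterministic truthful mechanism guarantees every agent a proportional share \cite{BST23}.
The \emph{incentive ratio} \cite{CDZ11} measures how serious the problem is.
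It is the largest factor by which an agent can increase his utility through a false report.

Bei, Tao, Wu, and Yang \cite{BTWY25} proved that this factor is $2$ for the MNW mechanism in cake cutting.
Their proof, like the other proofs of this bound for Nash welfare, first develops structural properties of optimal allocations.
This leads to the question: \emph{Does the factor $2$ follow directly from the fact that the mechanism maximizes a product?}

\subsection{Our Results}

We show that it does, by reproving the main theorem of \cite{BTWY25} in full (Theorem~\ref{thm:main}).
The idea is to keep the truthful and the manipulated allocation side by side and exchange a $t$-fraction of the cake between them.
For an honest agent, this moves his two utilities toward each other and preserves their sum, so their product does not decrease.
Neither Nash product can increase, since both were maximal.
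Therefore the product of the manipulator's two reported utilities cannot increase, and for small $t$ this gives the bound of $2$.

The lower bound is one application of the AM--GM inequality.
Both bounds hold for every tie-breaking rule, with or without free disposal, and their proofs invoke no earlier result on Nash welfare.
Section~\ref{sec:ext} records three further consequences of the exchange, none of which is needed for the main theorem.

\subsection{Related Work}

We know of three earlier approaches to the upper bound.

Chen \textit{et al.} \cite{CDZZ12,CDTZ16,CDT22} prove it for Fisher markets with linear and, more generally, weak gross substitute utilities.
Huang, Tao, Yang, and Zhou \cite{HTYZ25} extend this argument to coalitions.
Applied to MNW, it uses the equivalence with market equilibrium, a duality bound on utility in terms of spending, and a comparison of spending on the goods whose prices rise and fall.

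The proof of \cite{BTWY25} combines a characterization of MNW allocations \cite{BCH17}, resource monotonicity \cite{SHS19}, and a lemma on ``weakly MNW'' allocations.
That lemma is established by transferring cake along trees and cycles of an auxiliary graph.

The closest work, and the simplest earlier proof we know, is that of Aziz, Lederer, and Vollen \cite[Theorem~3]{ALV26}.
They treat budget division with concave utilities, which covers piecewise constant cake cutting once all breakpoints are fixed.
Their proof rests on two auxiliary inequalities.
One is the first-order optimality condition for the Nash product.
The other, in the spirit of Cole, Gkatzelis, and Goel \cite{CGG13}, says that the other agents retain a $1/e$ fraction of the product they would have in the manipulator's absence.
The two are then combined through Jensen's inequality and $e^y>1+y$.
Our proof needs neither auxiliary inequality, and a single identity replaces the final estimates.

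The ingredients of our argument are familiar.
Playing the optimality of two outcomes against each other is the usual route to monotonicity conditions in mechanism design \cite{Roc87}.
Moving an optimum toward another feasible point is how one derives the first-order condition known as proportional fairness \cite{Kel97}, and in the limit $t\to0$ our exchange corresponds to adding that condition at the two profiles.
The contribution here is to do both steps at once, so that the honest agents cancel one by one.
We have not found this argument in earlier work.

Our lower bound uses the instance of \cite[Section~3.2]{HTYZ25} for a single manipulator, with an $\epsilon$-perturbed report as in \cite{BTWY25}.
The examples in those two papers each select a favorable MNW allocation at the manipulated profile.
Combining them removes the dependence on tie-breaking.

\section{Preliminaries}

The cake is $[0,1]$ and the agents are $1,\ldots,n$.
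Agent $i$ has a \emph{density function} $f_i:[0,1]\to\R_{\ge0}$ that is piecewise constant with finitely many pieces, and he values a set $S$ at $v_i(S)=\int_S f_i(x)\,dx$.
A misreport is another such function $f_i'$, with arbitrary breakpoints, and $v_i'$ is the corresponding valuation.
As in \cite{BTWY25}, every density function has a positive integral.\footnote{An agent who reports the zero function is removed and receives nothing, so this report is never profitable.}

An \emph{allocation} $A=(A_1,\ldots,A_n)$ consists of bundles that are finite unions of intervals and are disjoint up to endpoints.
Endpoints carry no value, and we ignore them.
With \emph{free disposal}, every allocation is feasible.
Without it, an allocation is feasible only if it covers the cake.
A mechanism $M$ maps each reported profile to a feasible allocation, in which agent $i$ receives the bundle $M_i$.

\begin{definition}[Incentive Ratio]
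The \emph{incentive ratio} of $M$ is the supremum of
\[
\frac{v_i(M_i(f_1,\ldots,f_i',\ldots,f_n))}{v_i(M_i(f_1,\ldots,f_i,\ldots,f_n))}
\]
over all $n$, all profiles $(f_1,\ldots,f_n)$, all agents $i$, and all misreports $f_i'$.
\end{definition}

\subsection{Maximum Nash Welfare}

A feasible allocation is \emph{MNW} for a profile if it maximizes the \emph{Nash product} $\prod_i v_i(A_i)$, or equivalently its $n$th root, the Nash welfare.
The MNW mechanism returns such an allocation for the reported profile, with an arbitrary tie-breaking rule.

Consider the finitely many intervals on which all reported densities are constant.
The Nash product is a continuous function of the lengths that the agents receive in these intervals, so the maximum is attained.
Sharing each interval equally gives a positive product.
Hence every agent has a positive reported value for his bundle in an MNW allocation.

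\section{The Incentive Ratio of the MNW Mechanism}
\label{sec:main}

This section proves the following theorem, which is Theorem~3.1 of \cite{BTWY25} with the independence of tie-breaking made explicit.

\begin{theorem}\label{thm:main}
With or without free disposal, and for every tie-breaking rule, the MNW mechanism has an incentive ratio of exactly $2$.
\end{theorem}

We begin with the upper bound.

\begin{lemma}\label{lem:upper}
No agent can more than double his utility by misreporting to the MNW mechanism.
\end{lemma}

\begin{proof}
Relabel the agents so that agent $1$ misreports.
Let $A$ be MNW for $(f_1,\ldots,f_n)$ and let $A'$ be MNW for $(f_1',f_2,\ldots,f_n)$.
Write $a_i=v_i(A_i)$ and $b_i=v_i(A_i')$ for the true utilities.
Our goal is $b_1\le2a_1$.

Fix $t\in(0,1)$.
Cut the cake at all breakpoints of $f_1',f_1,\ldots,f_n$ and at all endpoints of the bundles of $A$ and $A'$.
Let $T$ consist of the leftmost $t$-fraction of each resulting interval, so that
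\begin{equation}\label{eq:slice}
v(S\cap T)=t\,v(S)\quad\text{for each } v\in\{v_1',v_1,\ldots,v_n\}\text{ and each bundle $S$ of $A$ or $A'$.}
\end{equation}
Exchange the two allocations on $T$:
\[
B_i=(A_i\setminus T)\cup(A_i'\cap T),\qquad B_i'=(A_i'\setminus T)\cup(A_i\cap T).
\]
Then $B$ and $B'$ are allocations, and they cover the cake if $A$ and $A'$ do.
So both are feasible.

By \eqref{eq:slice}, every honest agent $i\ge2$ satisfies
\begin{equation}\label{eq:honest}
v_i(B_i)\,v_i(B_i')=\bigl((1-t)a_i+tb_i\bigr)\bigl(ta_i+(1-t)b_i\bigr)=a_ib_i+t(1-t)(a_i-b_i)^2\ge a_ib_i>0.
\end{equation}
On the other hand, $B$ is no better than $A$ for the true profile, and $B'$ is no better than $A'$ for the manipulated profile.
Multiplying these two comparisons of Nash products gives
\begin{equation}\label{eq:opt}
v_1(B_1)\,v_1'(B_1')\prod_{i\ge2}v_i(B_i)\,v_i(B_i')\le a_1\,v_1'(A_1')\prod_{i\ge2}a_ib_i.
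\end{equation}
Together, \eqref{eq:honest} and \eqref{eq:opt} imply $v_1(B_1)\,v_1'(B_1')\le a_1\,v_1'(A_1')$.
By \eqref{eq:slice}, we have $v_1(B_1)=(1-t)a_1+tb_1$ and $v_1'(B_1')\ge(1-t)\,v_1'(A_1')>0$.
Therefore
\begin{equation}\label{eq:key}
(1-t)\bigl((1-t)a_1+tb_1\bigr)\le a_1,
\end{equation}
which rearranges to $(1-t)\,b_1\le(2-t)\,a_1$.
Letting $t\to0$ yields $b_1\le2a_1$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:main}, since $n$ can be arbitrarily large.

\begin{lemma}\label{lem:lower}
For $n\ge2$ agents, the MNW mechanism has an incentive ratio of at least $2-1/n$.
\end{lemma}

\begin{proof}
Rescale the cake to $[0,n]$, and let $g_\epsilon$ equal $\epsilon$ on $[0,1]$ and $1$ on $(1,n]$.
Agents $2,\ldots,n$ have density $g_0$.
Agent $1$ has density $g_1$, so his utility is the length of his bundle.

Suppose that he reports $g_\epsilon$ with $\epsilon\in(0,1]$, and put $s=(n-1+\epsilon)/n\ge\epsilon$.
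In any allocation the reported values sum to at most $n-1+\epsilon=ns$, and equality requires that agent $1$ receive all of $[0,1]$.
All reported values equal $s$ if we give him $[0,1+s-\epsilon]$ and share the rest equally among the others.
By the AM--GM inequality, all reported values therefore equal $s$ in \emph{every} MNW allocation.
So agent $1$ receives $[0,1]$ and a further length $s-\epsilon$, for a true utility of
\[
1+s-\epsilon=1+(1-\epsilon)\left(1-\frac1n\right).
\]
This equals $1$ for the truthful report $\epsilon=1$ and tends to $2-1/n$ as $\epsilon\to0$.
\end{proof}

\section{Further Consequences of the Exchange}
\label{sec:ext}

We keep the notation of the proof of Lemma~\ref{lem:upper} and write $r=b_1/a_1$.
Each result below holds with or without free disposal.

\subsection{Nonatomic Valuations}

Bei \textit{et al.} \cite{BTWY25} ask whether piecewise constant valuations are necessary for their results.
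For Theorem~\ref{thm:main} they are not.

\begin{theorem}
The MNW mechanism has an incentive ratio of $2$ when valuations and reports are arbitrary nonzero finite nonatomic Borel measures and bundles are disjoint Borel sets.
\end{theorem}

\begin{proof}
We use the theorem of Dubins and Spanier \cite{DS61}: for finite nonatomic measures $\mu_1,\ldots,\mu_m$ and fixed $k$, the matrices $(\mu_j(P_\ell))_{j,\ell}$ of all measurable partitions $(P_1,\ldots,P_k)$ form a compact convex set.
Compactness shows that MNW allocations exist.
Their Nash product is positive, because convexity lets us average the $n$ allocations that give everything to one agent.

Now take $k=2$ and the measures $E\mapsto v(S\cap E)$, with $v$ and $S$ as in \eqref{eq:slice}.
Convexity, applied to the partitions $([0,1],\emptyset)$ and $(\emptyset,[0,1])$, gives a Borel set $T$ satisfying \eqref{eq:slice}.
The rest of Section~\ref{sec:main} is unchanged.
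\end{proof}

\subsection{Approximate Maximizers}

Because the exchange works for every $t\in(0,1)$, it does not require exact optimality.

\begin{theorem}
Let $\rho\in(0,1]$.
A mechanism that always attains at least $\rho$ times the maximum reported Nash product has an incentive ratio of at most $2/(1-\sqrt{1-\rho^2})$.
\end{theorem}

\begin{proof}
Let $A$ and $A'$ be the outputs of this mechanism.
The right-hand sides of \eqref{eq:opt} and \eqref{eq:key} acquire a factor $\rho^{-2}$, so $(1-t)(1+t(r-1))\le\rho^{-2}$.
We may assume $r>2$.
Choosing $t=\frac{r-2}{2(r-1)}$ gives $\rho^2\le4(r-1)/r^2=1-(1-2/r)^2$, which is the claimed bound.
\end{proof}

\subsection{A Fixed Number of Agents}

Using slices of two different sizes shows that Lemma~\ref{lem:lower} is tight for each $n$.
For Fisher markets, refinements of the factor $2$ that depend on the manipulator's budget appear in \cite{CDTZ16}.

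\begin{theorem}
For $n\ge2$ agents, the MNW mechanism has an incentive ratio of exactly $2-1/n$.
\end{theorem}

\begin{proof}
Fix the instance and let $\delta>0$ be small.
Construct $B$ with $t=n^2\delta$ and $B'$ with $t=(n-1)^2\delta$.
For $i\ge2$, the identity in \eqref{eq:honest} becomes
\[
v_i(B_i)\,v_i(B_i')=(1-\delta)\,a_ib_i+\delta\bigl(nb_i-(n-1)a_i\bigr)^2+O(\delta^2).
\]
Dropping the square and substituting into \eqref{eq:opt}, we obtain
\[
\bigl(1+n^2\delta(r-1)\bigr)\bigl(1-(n-1)^2\delta\bigr)(1-\delta)^{n-1}\le1+O(\delta^2).
\]
The terms linear in $\delta$ give $n^2(r-1)\le(n-1)^2+(n-1)$, that is, $r\le2-1/n$.
\end{proof}

\section{Discussion and Future Directions}

The proof of Lemma~\ref{lem:upper} uses the cake only to mix two outcomes.
It therefore applies on any convex set of outcomes with nonnegative concave utilities and positive optimal Nash products, since concavity only increases the utilities of the mixtures.
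In particular, it also proves the upper bound of \cite{ALV26}.

The exchange does not apply when bundles must be connected, because mixing two allocations creates new cuts.
It would be interesting to know what incentive guarantees Nash welfare offers under such nonconvex constraints.
We also leave open whether our bound for approximate maximizers is tight when $\rho<1$.

\end{document}
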